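\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue,linktoc=page]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\iu}{\mathbf{i}}
\newcommand{\coord}{\mathbf{e}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tu}{\widetilde{u}}
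\newcommand{\tv}{\widetilde{v}}

\title{Spectral Graph Matching:\\ A Short Proof of Universality for GRAMPA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fan, Mao, Wu, and Xu showed that the similarity matrix of the spectral
algorithm GRAMPA is diagonally dominant for general correlated Wigner matrices,
including sparse Erd\H{o}s--R\'enyi graphs. We give a short proof of their
theorem. The fluctuation averaging argument at the core of the original proof
is replaced by one Schur complement, taken with respect to a block of vertices.
The size of the diagonal entries is read off from an exact trace identity.
The only probabilistic result that we import is Rosenthal's inequality.
The proof also weakens the sparsity assumption and extends to the whole model
the error bound previously obtained for sub-Gaussian weights.
\end{abstract}

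\tableofcontents

\section{Introduction}

In graph matching, one observes the weighted adjacency matrices $A$ and $B$ of
two similar graphs on $n$ vertices and seeks the relabeling that aligns them.
Let $A=\sum_i\lambda_i\phi_i\phi_i^\top$ and $B=\sum_j\mu_j\psi_j\psi_j^\top$
be spectral decompositions, let $\bJ=\ones\ones^\top$ be the all-ones matrix,
and let $\eta>0$. The algorithm GRAMPA of Fan, Mao, Wu, and Xu \cite{FMWXa}
forms the similarity matrix
\begin{equation}\label{eq:X}
X=\sum_{i,j}\frac{\eta}{(\lambda_i-\mu_j)^2+\eta^2}\,
\phi_i\phi_i^\top\bJ\psi_j\psi_j^\top
\end{equation}
and returns a permutation $\widehat\pi$ that maximizes $\sum_kX_{k\pi(k)}$.
Those authors analyzed it for Gaussian weights in \cite{FMWXa}, and for the
following general model in \cite{FMWXb}.

\begin{definition}[Correlated Wigner model]\label{def:model}
Let $\pi_*$ be a permutation of $[n]$, let $\sigma\in[0,1]$ and $d>0$ depend on
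$n$, and let $C_0$ be a constant. Let $A=(a_{ij})$ and $B=(b_{ij})$ be real
symmetric random matrices, and put $B'=(b'_{ij})=(b_{\pi_*(i)\pi_*(j)})$.
The pairs $(a_{ij},b'_{ij})$, $i\le j$, are independent. Each entry $\xi$ of
$A$ or $B$ satisfies
\begin{equation}\label{eq:moments}
\E\xi=0,\qquad \E|\xi|^k\le\frac{C_0^k}{nd^{(k-2)/2}}
\quad\text{for }2\le k\le(\log n)^{10\log\log n}.
\end{equation}
For $i\ne j$,
\begin{equation}\label{eq:cov}
\E[a_{ij}^2]=\E[b_{ij}^2]=\frac1n,\qquad
\E[a_{ij}b'_{ij}]\ge\frac{1-\sigma^2}{n}.
\end{equation}
Finally, for every $D>0$ and $n\ge n_0(D)$,
\begin{equation}\label{eq:diffnorm}
\P\{\|A-B'\|\le C_0\sigma\}\ge1-n^{-D}.
\end{equation}
\end{definition}

Here $\sigma$ is the noise level, and $d$ plays the role of the average degree.
The main theorem of \cite{FMWXb} gives entrywise estimates for $X$, from which
exact recovery follows. We reprove these estimates in a somewhat stronger form
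(Theorem~\ref{thm:main}), with the following consequence.

\begin{theorem*}[Informal statement]
In the correlated Wigner model with $C(\log n)^{16}\le d\le n$ and
$\sigma\le c(\log n)^{-2}$, GRAMPA with a suitable $\eta\asymp(\log n)^{-2}$
returns $\pi_*$ with high probability.
\end{theorem*}

For Gaussian weights, \cite{FMWXa} allows noise of order $1/\log n$ by using
rotational invariance. Later work includes an alternative analysis of GRAMPA
without noise \cite{AT}, results on tighter convex relaxations for Gaussian
weights \cite{MVVW}, and different algorithms that tolerate constant noise on
Erd\H{o}s--R\'enyi graphs \cite{MRT,MWXY}. We know of no earlier proof of the
universality theorem other than that of \cite{FMWXb}.

That proof writes $X$ as a contour integral of resolvents $R(z)$. It requires a
bound on the extreme eigenvalues, an entrywise local law, a bound on
$\|R(z)\ones\|_\infty$, and an asymptotic formula for $\ones^\top R(z)\ones$.
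The last is the hardest. It is deduced from the fluctuation averaging theorem
of \cite{EKYY}, whose hypotheses are checked by resolvent expansions of order
$\log n$. Two observations let us do without this machinery.
\begin{itemize}
\item \emph{An upper bound on $|\ones^\top R(z)\ones|$ suffices.} The asymptotic
formula is needed only to compute the size of the entries $X_{k\pi_*(k)}$. We
show instead that they are all close to one number, which depends on neither
$k$ nor $B$. For $B=A$ the trace of $X$ is exactly $n/\eta$, so that number is
close to $1/\eta$.
\item \emph{The upper bound follows by deleting a block of vertices.} After we
delete a set $S$ of about $(\log n)/\eta$ vertices, the coordinates of
$R(z)\ones$ in $S$ become approximately linear forms in disjoint sets of
independent entries. Their average is then controlled by ordinary concentration.
\end{itemize}
We also integrate along a horizontal line, so the location of the spectrum
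plays no role, and we treat sparse and sub-Gaussian weights together.

Several ideas are retained from \cite{FMWXb}: expressing $X$ through resolvents,
reducing an entry to a bilinear form by a Schur complement, estimating the
Frobenius norm of that form by the resolvent identity, and bounding
$\|R(z)\ones\|_\infty$ in terms of itself. Block Schur complements are a
standard tool (see, e.g., \cite{KY}). Section~\ref{sec:trace} is a version of
the classical Stieltjes transform proof of the semicircle law \cite{BS}.
We prove everything that we need from these sources. The row-sum constrained
variant of GRAMPA, studied in Section~6 of \cite{FMWXb}, is not considered here.

\paragraph{Organization}
Section~\ref{sec:results} states the theorem and compares it with the original.
Section~\ref{sec:rep} gives the integral formula for $X$, and
Section~\ref{sec:tools} collects the estimates that we apply to it. The theorem
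is proved in Section~\ref{sec:proof}, using resolvent bounds that are
established in Section~\ref{sec:resolvent}.

\paragraph{Notation}
We write $L=\log n$ and $\iu=\sqrt{-1}$. The vectors $\coord_k$, $a_k$, and
$b_k$ are the $k$th columns of $\bI$, $A$, and $B$. The Euclidean and operator
norms are $\|\cdot\|$, the Frobenius norm is $\|\cdot\|_F$, and the largest
modulus of an entry is $\|\cdot\|_\infty$. For a scalar random variable,
$\|\xi\|_q=(\E|\xi|^q)^{1/q}$. Constants in $\lesssim$ and $O(\cdot)$ may depend
on $C_0$, and $n$ is always large. An estimate holds \emph{with high
probability} (w.h.p.) if, for each $D>0$, it holds with probability at least
$1-n^{-D}$ for $n\ge n_0(D)$, with constants that may also depend on $D$.
All constants are uniform in the indices, so we may take union bounds over
polynomially many such estimates.

\section{Exact recovery guarantees for GRAMPA}\label{sec:results}

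We work throughout under the assumption
\begin{equation}\label{eq:regime}
0<\eta\le1,\qquad (\log n)^6\eta^{-5}\le d\le n.
\end{equation}

\begin{theorem}\label{thm:main}
There are $C,n_0>0$, depending only on the constants in
Definition~\ref{def:model}, with the following property. If $n\ge n_0$ and
\eqref{eq:regime} holds, then with probability at least $1-n^{-10}$,
\[
\max_{\ell\ne\pi_*(k)}|X_{k\ell}|\le C\,\frac{\log n}{\sqrt\eta},\qquad
\max_k\Big|X_{k\pi_*(k)}-\frac1\eta\Big|
\le C\Big(\frac{\sigma}{\eta^2}+\frac{\log n}{\sqrt\eta}\Big).
\]
\end{theorem}

\begin{remark}[Comparison with the original theorem]
Theorem~2.1 of \cite{FMWXb} assumes $L^{-a}\le\eta\le1$ and
$L^{c_0}\le d\le n$, where $a>0$ and $c_0>\max(32+4a,4+7a)$. These assumptions
imply \eqref{eq:regime}, because
\[
c_0>\tfrac23(32+4a)+\tfrac13(4+7a)>6+5a.
\]
Its conclusion has $(\log n)^\kappa$ in place of $\log n$, where $\kappa>2$ in
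general and $\kappa=1$ for sub-Gaussian weights. It centers the matched entries
at $(1-\sigma^2)/\eta$ and allows them a further error $Cr(n)/\eta$ with
$r(n)\to0$. Since $\sigma^2/\eta\le\sigma/\eta^2$, Theorem~\ref{thm:main}
yields that conclusion in all cases, with $\kappa=1$ and $r(n)=0$.
\end{remark}

\begin{corollary}[Exact recovery]\label{cor:recovery}
In the setting of Theorem~\ref{thm:main}, there is a constant $c>0$ such that,
if $\eta\le c(\log n)^{-2}$ and $\sigma\le c\eta$, then with probability at
least $1-n^{-10}$,
\[
\min_kX_{k\pi_*(k)}>\max_{\ell\ne\pi_*(k)}X_{k\ell},
\qquad\text{and hence}\qquad\widehat\pi=\pi_*.
\]
\end{corollary}

\begin{proof}
The minimum is at least $(1-Cc-C\sqrt c)/\eta$, and the maximum is at most
$C\sqrt c/\eta$.
\end{proof}

\begin{remark}[Erd\H{o}s--R\'enyi graphs]
Consider correlated Erd\H{o}s--R\'enyi graphs of edge density $p$, in which an
edge of one graph appears in the other with probability $s$. By
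\cite[Lemma~2.3]{FMWXb}, their standardized adjacency matrices follow
Definition~\ref{def:model} with $d=np(1-p)$ and
$\sigma^2=\max(\frac{1-s}{1-p},L^7/d)$. Corollary~\ref{cor:recovery} with
$\eta=cL^{-2}$ thus applies when $d\ge c^{-5}L^{16}$ and
$\frac{1-s}{1-p}\le c^4L^{-4}$. For sparse graphs, \cite{FMWXb} requires
exponents larger than $48$ and $8$ in place of $16$ and $4$. This remark is not
used below.
\end{remark}

\section{Resolvent representation}\label{sec:rep}

From now on the spectral parameter is always $z=x+\iu\eta/2$ with $x\in\R$.
Put $R_A(z)=(A-z\bI)^{-1}$, so that $\|R_A(z)\|\le2/\eta$, and define
\[
u=u(z)=R_A(z)\ones,\qquad v=v(z)=R_B(z)\ones.
\]

\begin{lemma}[Ward identity]\label{lmm:ward}
For any real symmetric $A$, and for $z=x+\iu\eta/2$ and $z'=x'+\iu\eta/2$,
\[
u(z')^*u(z)=\frac{\ones^\top u(z)-\overline{\ones^\top u(z')}}{x-x'+\iu\eta}.
\qquad\text{In particular,}\quad\|u\|^2=\frac2\eta\Im\ones^\top u.
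\]
\end{lemma}

\begin{proof}
Sum all entries of the identity
$R_A(z)-R_A(\overline{z'})=(z-\overline{z'})R_A(\overline{z'})R_A(z)$.
\end{proof}

\begin{proposition}\label{prop:rep}
For any real symmetric $A$ and $B$,
\[
X=\frac1{2\pi}\Re\int_\R u(z)v(z)^*\,dx.
\]
\end{proposition}

\begin{proof}
Expand $uv^*=R_A(z)\bJ R_B(\bar z)$ in the two eigenbases. By the residue
theorem, the coefficient of $\phi_i\phi_i^\top\bJ\psi_j\psi_j^\top$ on the right
side is
\[
\frac1{2\pi}\Re\int_\R\frac{dx}{(x-\lambda_i+\iu\eta/2)(x-\mu_j-\iu\eta/2)}
=\Re\frac{\iu}{\mu_j-\lambda_i+\iu\eta}
=\frac{\eta}{(\lambda_i-\mu_j)^2+\eta^2}.\qedhere
\]
\end{proof}

\section{Tools from random matrix theory}\label{sec:tools}

We measure errors by a single small parameter,
\[
\theta=\sqrt{\eta/L}\le L^{-1/2}.
\]
In terms of $\theta$, assumption \eqref{eq:regime} gives
\begin{equation}\label{eq:theta}
\frac{L^{3/2}}{\sqrt n}\le\frac{L^{3/2}}{\sqrt d}\le\eta\theta^3.
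\end{equation}

\subsection{Concentration inequalities}

We use Rosenthal's inequality in the following form
\cite[Theorem~5.3, Eq.~(5.8)]{Pin}. There is an absolute constant $C$ such that,
for independent centered complex random variables $\xi_i$ and all $q\ge2$,
\begin{equation}\label{eq:rosenthal}
\Big\|\sum_i\xi_i\Big\|_q\le C\sqrt q\,\Big(\sum_i\E|\xi_i|^2\Big)^{1/2}
+Cq\,\Big(\sum_i\E|\xi_i|^q\Big)^{1/q}.
\end{equation}
The next lemma combines it with the usual decoupling argument, as in \cite{RV}.
Related bounds for sparse vectors appear in \cite{EKYY,HKM}.

\begin{lemma}[Linear and bilinear forms]\label{lmm:conc}
Let $(\alpha_i,\beta_i)$, $i\in[N]$, be independent pairs of real random
variables, each variable satisfying \eqref{eq:moments}. Let $h\in\C^N$ and
$M\in\C^{N\times N}$ be deterministic.
\begin{itemize}
\item[(a)] If $N\le n^2$, then w.h.p.\
$\displaystyle|h^\top\alpha|\lesssim\sqrt{\frac Ln}\,\|h\|
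+\frac L{\sqrt d}\|h\|_\infty$.
\item[(b)] If $N\le n$, then w.h.p.\
$\displaystyle\Big|\alpha^\top M\beta-\sum_iM_{ii}\E[\alpha_i\beta_i]\Big|
\lesssim\frac Ln\|M\|_F+\frac{L^{3/2}}{\sqrt d}\|M\|_\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $q=\lceil L\rceil$, so that $n^{1/q}\le e$. Markov's inequality gives
$\P\{|\xi|>e^D\|\xi\|_q\}\le n^{-D}$, so it suffices to bound $q$-norms. Since
$\sum_i\E|\alpha_i|^q\le n^2(C_0/\sqrt d)^q$, inequality \eqref{eq:rosenthal}
yields
\begin{equation}\label{eq:linear}
\|h^\top\alpha\|_q\lesssim\sqrt{\frac Ln}\,\|h\|+\frac L{\sqrt d}\|h\|_\infty.
\end{equation}
This proves (a), using only moments of orders $2$ and $q$.

For (b), Cauchy--Schwarz shows that the variables
$\sqrt d\,(\alpha_i\beta_i-\E[\alpha_i\beta_i])$ satisfy \eqref{eq:moments} at
orders $2$ and $q$, with $2C_0^2$ in place of $C_0$. By \eqref{eq:linear}, the
centered diagonal sum has $q$-norm $O(\sqrt{L/d}\,\|M\|_\infty)$.
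The remaining sum $\sum_{i\ne j}M_{ij}\alpha_i\beta_j$ is four times the average,
over all $I\subseteq[N]$, of
\[
\sum_{i\in I}g_i\alpha_i,\qquad\text{where}\quad
g_i=\sum_{j\notin I}M_{ij}\beta_j.
\]
Fix $I$ and put $g=(g_i)_{i\in I}$. By \eqref{eq:linear},
$\|g_i\|_q\lesssim\sqrt{L/n}\,\|M^\top\coord_i\|+L\|M\|_\infty/\sqrt d$. Hence
\begin{align*}
\big\|\,\|g\|\,\big\|_q&\le\Big(\sum_{i\in I}\|g_i\|_q^2\Big)^{1/2}
\lesssim\sqrt{\frac Ln}\,\|M\|_F+L\sqrt{\frac nd}\,\|M\|_\infty,\\
\big\|\,\|g\|_\infty\big\|_q&\le n^{1/q}\max_{i\in I}\|g_i\|_q
\lesssim\sqrt L\,\|M\|_\infty.
\end{align*}
The vector $g$ is independent of $(\alpha_i)_{i\in I}$. Applying
\eqref{eq:linear} conditionally on $g$ and inserting these two bounds proves (b).
\end{proof}

\subsection{The Stieltjes transform}

The roots of $m^2+zm+1=0$ have product $1$ and a nonreal sum, so exactly one of
them lies in the upper half-plane. This root $m=m(z)$ is the Stieltjes transform
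of the semicircle law.

\begin{lemma}\label{lmm:m}
We have $-1/m=z+m$, $\ |m|\le1-\eta/6$, and $\int_\R|m|^2\,dx\le8$.
\end{lemma}

\begin{proof}
The identity restates the quadratic equation. Its imaginary part gives
$|m|^{-2}=1+\eta/(2\Im m)$. Thus $|m|<1$, and then $|m|^{-2}\ge1+\eta/2$, which
implies $|m|\le1-\eta/6$. Finally $|zm|=|1+m^2|\le2$, so $|m|\le\min(1,2/|x|)$.
\end{proof}

\subsection{Resolvent bounds}

For $S\subset[n]$, let $A^{(S)}$ be the minor of $A$ obtained by deleting the
rows and columns in $S$. Let $R^{(S)}$ be its resolvent at $z$, padded with
zeros to an $n\times n$ matrix, and put $u^{(S)}=R^{(S)}\ones$. Thus $u^{(S)}$
vanishes on $S$ and is a function of $A^{(S)}$. Define $B^{(S)}$ and $v^{(S)}$
likewise.

\begin{theorem}[Resolvent bounds]\label{thm:resolvent}
Let $A$ be as in Definition~\ref{def:model}, and assume \eqref{eq:regime}.
W.h.p.\ the following hold for all $x\in\R$ at once.
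\begin{itemize}
\item[(a)] (Row sum bound) $\|u\|_\infty\lesssim|m|/\theta$.
\item[(b)] (Total sum bound) $|\ones^\top u|\lesssim n$ and
$\|u\|\lesssim\sqrt{n/\eta}$.
\item[(c)] (Deleting vertices) For all $S\subset[n]$ with $|S|\le2$ and all
$k\in S$,
\[
|u_k+m\,a_k^\top u^{(S)}|\lesssim|m|,\qquad
\|u-u^{(S)}\|\lesssim\frac1{\eta\theta}.
\]
\end{itemize}
\end{theorem}

The proof is given in Section~\ref{sec:resolvent}.

\section{Proof of correctness for GRAMPA}\label{sec:proof}

We now prove Theorem~\ref{thm:main}. Replacing $B$ by $B'$ replaces $X_{k\ell}$
by $X_{k\pi_*(\ell)}$, so we may take $\pi_*$ to be the identity. By a union
bound, it is enough to estimate each entry w.h.p. The estimates below hold on
the event where $\|A-B\|\le C_0\sigma$ and the conclusions of
Theorem~\ref{thm:resolvent} hold for both $A$ and $B$.

\subsection{Reduction to a bilinear form}

Fix $k,\ell\in[n]$, possibly equal. Put $S=\{k,\ell\}$, $\tu=u^{(S)}$, and
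$\tv=v^{(S)}$. By \eqref{eq:theta} we have
$1/(\eta\theta)\le\theta^2\sqrt n\le\eta\sqrt n$. Hence
Theorem~\ref{thm:resolvent} gives
\begin{equation}\label{eq:tilde}
\|\tu-u\|\lesssim\eta\sqrt n,\qquad
\|\tu\|_\infty\lesssim\frac1{\eta\theta},\qquad
|\ones^\top\tu|\lesssim n,\qquad
\|\tu\|\lesssim\sqrt{\frac n\eta},
\end{equation}
and similarly for $\tv$. Parts (a) and (c) of that theorem also give
\[
u_k\overline{v_\ell}=|m|^2\,a_k^\top\tu\,\tv^*b_\ell+O(|m|^2/\theta).
\]
Integrating by means of Proposition~\ref{prop:rep} and Lemma~\ref{lmm:m}, we get
\begin{equation}\label{eq:M}
X_{k\ell}=a_k^\top Mb_\ell+O(1/\theta),\qquad\text{where}\quad
M=\frac1{2\pi}\Re\int_\R|m|^2\,\tu\,\tv^*\,dx.
\end{equation}

By \eqref{eq:tilde}, $\|M\|_\infty\lesssim(\eta\theta)^{-2}$. Applying
Lemma~\ref{lmm:ward} to the two minors, and using \eqref{eq:tilde} and
$|m(z')|\le1$, we also obtain
\begin{align*}
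\|M\|_F^2&\le\iint|m(z)|^2|m(z')|^2\,
|\tu(z')^*\tu(z)|\,|\tv(z')^*\tv(z)|\,dx'\,dx\\
&\lesssim n^2\int|m(z)|^2\int\frac{dx'}{(x-x')^2+\eta^2}\,dx
\lesssim\frac{n^2}\eta.
\end{align*}
The matrix $M$ vanishes on the rows and columns in $S$ and is a function of
$(A^{(S)},B^{(S)})$. The pairs $(a_{kj},b_{\ell j})$, $j\notin S$, are independent
of each other and of these minors. We apply Lemma~\ref{lmm:conc}(b)
conditionally on the minors alone, and then insert the two norm bounds. By
\eqref{eq:theta}, the resulting deviation is $O(L/\sqrt\eta+\theta/\eta)$. Both
$\theta/\eta$ and $1/\theta$ are at most $L/\sqrt\eta$, so w.h.p.
\begin{equation}\label{eq:entry}
X_{k\ell}=\sum_{j\notin S}\E[a_{kj}b_{\ell j}]\,M_{jj}
+O\Big(\frac L{\sqrt\eta}\Big).
\end{equation}

\subsection{Off-diagonal entries}

If $k\ne\ell$ and $j\notin S$, then $a_{kj}$ and $b_{\ell j}$ are independent and
centered. The sum in \eqref{eq:entry} vanishes, which proves the first bound of
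Theorem~\ref{thm:main}.

\subsection{Diagonal entries}

Let $k=\ell$. By \eqref{eq:cov} and Cauchy--Schwarz,
$n\E[a_{kj}b_{kj}]\in[1-\sigma^2,1]$ for $j\ne k$. Moreover,
$v-u=R_B(z)(A-B)u$, so $\|v-u\|\lesssim(\sigma/\eta)\sqrt{n/\eta}$. Together
with \eqref{eq:tilde}, these facts give
\[
\sum_{j\ne k}\E[a_{kj}b_{kj}]\,\tu_j\overline{\tv_j}
=\frac{\tv^*\tu}n+O\Big(\frac{\sigma^2}\eta\Big)
=\frac{v^*u}n+O\Big(\frac{\sigma^2}\eta+1\Big)
=\frac{\|u\|^2}n+O\Big(\frac\sigma{\eta^2}+1\Big).
\]
Substituting the definition of $M$ into \eqref{eq:entry}, we find that w.h.p.,
for every $k$,
\begin{equation}\label{eq:tau}
X_{kk}=\tau(A)+O\Big(\frac\sigma{\eta^2}+\frac L{\sqrt\eta}\Big),
\qquad\text{where}\quad\tau(A)=\frac1{2\pi n}\int_\R|m|^2\|u\|^2\,dx.
\end{equation}

The number $\tau(A)$ depends on neither $k$ nor $B$. To identify it, note that
the pair $(A,A)$ also follows Definition~\ref{def:model}, with $\sigma=0$. By
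\eqref{eq:X} and the orthonormality of the $\phi_i$, its similarity matrix $X^0$
satisfies
\[
\Tr X^0=\frac1\eta\sum_i(\phi_i^\top\ones)^2=\frac n\eta.
\]
Applying \eqref{eq:tau} to $X^0$ and averaging over $k$ shows that
$\tau(A)=1/\eta+O(L/\sqrt\eta)$ w.h.p. Inserting this into \eqref{eq:tau} for
the pair $(A,B)$ proves the second bound of Theorem~\ref{thm:main}. \qed

\section{Proof of resolvent bounds}\label{sec:resolvent}

It remains to prove Theorem~\ref{thm:resolvent}. We will derive one inequality,
\eqref{eq:block}, for the average of $u$ over a set $S$. Singletons then give
the row sum bound, and larger blocks give the total sum bound.

\subsection{Notation and matrix identities}

Let $K=\lceil\theta^{-2}\rceil$. By \eqref{eq:theta},
$2\le K\le2\theta^{-2}\le\sqrt n$. Let $\cS$ consist of all subsets of $[n]$ of
size one or two, together with the $n$ cyclic intervals of length $K$. Write
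$R=R_A(z)$ and $m_n=n^{-1}\Tr R$. For $k,\ell\in S$, define
\[
E^S_{k\ell}=a_k^\top R^{(S)}a_\ell-a_{k\ell}-m_n\delta_{k\ell}.
\]

\begin{lemma}[Schur complement identities]
Let $S\in\cS$, $k\in S$, $h\in\C^n$, and $w=Rh$. Then
\begin{align}
w&=R^{(S)}h+\sum_{\ell\in S}w_\ell\,(\coord_\ell-R^{(S)}a_\ell),
\label{eq:schur1}\\
-(z+m_n)w_k&=h_k-a_k^\top R^{(S)}h+\sum_{\ell\in S}E^S_{k\ell}w_\ell.
\label{eq:schur2}
\end{align}
\end{lemma}

\begin{proof}
The coordinates of \eqref{eq:schur1} in $S$ are trivial. The others follow by
solving the rows of $(A-z\bI)w=h$ outside $S$ for $(w_j)_{j\notin S}$.
Substituting \eqref{eq:schur1} into the $k$th row, $a_k^\top w-zw_k=h_k$, gives
\eqref{eq:schur2}.
\end{proof}

\subsection{Concentration of the deleted rows}

\begin{lemma}\label{lmm:event}
W.h.p., for all $x\in\R$, $S\in\cS$, and $k,\ell\in S$, we have
$\|a_k\|\lesssim1$, $\ |E^S_{k\ell}|\lesssim\theta^3$, and
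\begin{equation}\label{eq:average}
\Big|\frac1{|S|}\sum_{k\in S}a_k^\top u^{(S)}\Big|
\lesssim1+\sqrt{\frac L{n|S|}}\,\|u^{(S)}\|+\frac L{\sqrt d}\|u^{(S)}\|_\infty.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:theta} and Lemma~\ref{lmm:conc}, applied to a single entry and to
$M=\bI$, w.h.p.\ $|a_{k\ell}|\lesssim\theta^3$ and $\|a_k\|\lesssim1$ for all
$k,\ell$.

Fix $S$, condition on $A^{(S)}$, and first consider a single $x$. The entries
$a_{kj}$ with $k\in S$ and $j\notin S$ are independent. The average in
\eqref{eq:average} is a linear form in these entries, with coefficients
$u_j^{(S)}/|S|$ of Euclidean norm $\|u^{(S)}\|/\sqrt{|S|}$. So
\eqref{eq:average} holds w.h.p.\ by Lemma~\ref{lmm:conc}(a). Since
$\|R^{(S)}\|_\infty\le2/\eta$ and $\|R^{(S)}\|_F\le2\sqrt n/\eta$,
Lemma~\ref{lmm:conc}(b) gives w.h.p.
\begin{equation}\label{eq:quadratic}
\Big|a_k^\top R^{(S)}a_\ell-\frac{\delta_{k\ell}}n\Tr R^{(S)}\Big|
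\lesssim\frac{L^{3/2}}{\eta\sqrt d}\le\theta^3.
\end{equation}

Next we make these bounds uniform in $x$. The curve $x\mapsto R^{(S)}$ has
derivative $(R^{(S)})^2$, so its length in operator norm is at most
$\sum_\lambda\int|\lambda-z|^{-2}dx\le2\pi n/\eta$, where $\lambda$ runs over
the eigenvalues of $A^{(S)}$. As $1/\eta\le\sqrt n$, the curve has a
$(1/n)$-net of at most $n^3$ points, determined by $A^{(S)}$. We take a union
bound over this net and over $S,k,\ell$. When $\max_k\|a_k\|\lesssim1$, moving
to the nearest net point changes the left side of \eqref{eq:quadratic} by
$O(1/n)=O(\theta^3)$, and each side of \eqref{eq:average} by $O(n^{-1/2})$.
Both estimates therefore extend to all $x$.

Finally, let $F(t)$ and $F^{(S)}(t)$ count the eigenvalues of $A$ and $A^{(S)}$
in $(-\infty,t]$. By Cauchy interlacing they differ by at most $|S|$. Hence, by
\eqref{eq:theta},
\[
\Big|m_n-\frac1n\Tr R^{(S)}\Big|
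=\frac1n\Big|\int_\R\frac{F(t)-F^{(S)}(t)}{(t-z)^2}\,dt\Big|
\le\frac{2\pi K}{n\eta}\le\frac{2\pi}{\eta\sqrt n}\lesssim\theta^3.
\]
Combining this with \eqref{eq:quadratic} and $|a_{k\ell}|\lesssim\theta^3$
bounds $E^S_{k\ell}$.
\end{proof}

The rest of the proof is deterministic. We work on the event of
Lemma~\ref{lmm:event} and fix $x\in\R$.

\subsection{Trace bound}\label{sec:trace}

Take $S=\{k\}$ and $h=\coord_k$ in \eqref{eq:schur2}. This gives
\[
-1/R_{kk}=z+m_n+\varepsilon_k,\qquad\text{where}\quad
\varepsilon_k=E^{\{k\}}_{kk}=O(\theta^3).
\]
Since $\theta^3=\eta\theta/L$, we have $|\varepsilon_k|\le\eta/2=\Im z$. Taking
imaginary parts therefore yields $\Im R_{kk}\ge|R_{kk}|^2\Im m_n$. Averaging
over $k$ and dividing by $\Im m_n>0$, we get $n^{-1}\sum_k|R_{kk}|^2\le1$, and so
$n^{-1}\sum_k|R_{kk}|\le1$. Comparison with $-1/m=z+m$ gives
\[
R_{kk}-m=mR_{kk}\,(m_n-m+\varepsilon_k).
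\]
Averaging once more, we obtain $|m_n-m|\le|m|\,|m_n-m|+O(\theta^3)$. As
$1-|m|\ge\eta/6$, it follows that
\begin{equation}\label{eq:mn}
|m_n-m|\lesssim\theta^3/\eta\le\theta.
\end{equation}

\subsection{Row sum and total sum bounds}

Now take $h=\ones$, so that $w=u$, and let $k\in S\in\cS$. In \eqref{eq:schur2}
we use \eqref{eq:mn}, the identity $-(z+m)=1/m$, and $|S|\theta^3\le2\theta$.
In \eqref{eq:schur1} we use $\|R^{(S)}a_\ell\|\lesssim1/\eta$. The results are
\begin{equation}\label{eq:cavity}
u_k=m\Big(1-a_k^\top u^{(S)}+O(\theta\|u\|_\infty)\Big),\qquad
\|u-u^{(S)}\|\lesssim\frac{|S|}\eta\,\|u\|_\infty.
\end{equation}
By \eqref{eq:theta}, both norms on the right side of \eqref{eq:average} have
coefficients at most $\eta\theta^3$. Replacing $u^{(S)}$ by $u$ in them thus
costs $O(\eta\theta^3\|u-u^{(S)}\|)=O(\theta\|u\|_\infty)$. Averaging the first
relation of \eqref{eq:cavity} over $k\in S$, we conclude that for every
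$S\in\cS$,
\begin{equation}\label{eq:block}
\Big|\frac1{|S|}\sum_{k\in S}u_k\Big|
\lesssim|m|\Big(1+\sqrt{\frac L{n|S|}}\,\|u\|+\theta\|u\|_\infty\Big).
\end{equation}

First apply \eqref{eq:block} to singletons and take the maximum. Since
$|m|\le1$ and $\theta\le L^{-1/2}$, the last term can be absorbed into the left
side, leaving
\begin{equation}\label{eq:sup}
\|u\|_\infty\lesssim|m|\big(1+\sqrt{L/n}\,\|u\|\big).
\end{equation}
In particular, $\theta\|u\|_\infty\lesssim1+\sqrt{\eta/n}\,\|u\|$.

Next average \eqref{eq:block} over the $n$ cyclic intervals of length $K$. Each
index lies in exactly $K$ of them, and $L/K\le\eta$. So $t=|\ones^\top u|/n$
satisfies
\[
t\lesssim1+\sqrt{\eta/n}\,\|u\|\le1+\sqrt{2t},
\]
where the last step is Lemma~\ref{lmm:ward}. This forces $t\lesssim1$ and
$\|u\|\lesssim\sqrt{n/\eta}$, which is part (b) of Theorem~\ref{thm:resolvent}.
Part (a) now follows from \eqref{eq:sup}, and part (c) follows from (a) and
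\eqref{eq:cavity}. \qed

\end{document}
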